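\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Unordered flag manifolds and norms with polynomially many Auerbach bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The topology of the real unordered flag manifold forces every norm on $\R^n$ to have at least $\binom n2+1$ Auerbach bases, and a generic norm to have at least exponentially many. We show that the minimum over all norms grows polynomially: there are smooth norms on $\R^n$ with at most $n^c$ Auerbach bases, where $c$ is an absolute constant.
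\end{abstract}
\subjclass[2020]{Primary 46B15, 58E05; Secondary 14M15, 52A21, 55M30.}
\maketitle

\section{Introduction}

A \emph{frame} in $\R^n$ is a set of $n$ mutually orthogonal lines. Ordering the lines produces a complete flag, so the frames are the points of the \emph{unordered flag manifold}
\[ M=\overline{\mathrm{Fl}}_n(\R)=O(n)/\mathrm B_n ,\]
where $\mathrm B_n$ is the group of signed permutations. Its dimension is $N=\binom n2$. In a normed space, the role of frames is played by the following notion.

\begin{definition}
A basis of a normed space is an \emph{Auerbach basis} if its vectors and the functionals of the dual basis all have norm one. Bases that differ by signs and order are identified. We write $a(n)$ for the least number of Auerbach bases of a norm on $\R^n$.
\end{definition}

Auerbach's lemma says that $a(n)\ge1$. Plichko \cite{Pl} proved that $a(n)\ge 2$ for $n\ge2$, and Pe\l czy\'nski conjectured that $a(n)\ge n$. The Lusternik--Schnirelmann category of $M$ gives the stronger bound $\binom n2+1$. This was shown by Blagojevi\'c--Karasev \cite{BK} for smooth norms and by Weber--Wojciechowski \cite{WW} for all norms.

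For a generic smooth norm Morse theory applies, and there are at least $2^{\lfloor n/2\rfloor}$ Auerbach bases \cite{WW}. Improving such estimates is one of the motivations for the cohomology computations of Guerra--Jana--Maiti \cite{GJM} and Guerra--Jana \cite{GJ}. In the opposite direction, Maiti--Sain \cite{MS} prove that certain spaces $\ell_p^n$ have finitely many Auerbach bases. We know of no earlier subexponential upper bound for $a(n)$. Thus it was open whether the true order of growth is the one suggested by the category or the one suggested by the Betti numbers.

\begin{theorem}\label{main}
There is an absolute constant $c$ such that, for every $n\ge2$, some smooth strictly convex norm on $\R^n$ has at most $n^c$ Auerbach bases. The norm can be taken arbitrarily close to the Euclidean one. In particular,
\[ \tbinom n2+1\le a(n)\le n^c .\]
\end{theorem}

The proof gives no explicit value of $c$. We do not decide whether the lower bound is attained, and we do not treat complex spaces.

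Near the Euclidean norm, Auerbach bases are governed by the critical points of \emph{split functions} $f(v_1)+\dots+f(v_n)$ on $M$. An arbitrary function on a manifold can be simplified by moving its critical points to few levels and then fusing them, as in the work of Takens \cite{Ta}. A split function has only one function of $n-1$ variables available to control a manifold of dimension $N$. Our main task is to place its exponentially many critical points on polynomially many levels.

The sections have the following contents.
\begin{itemize}
\item Section 2 passes from split functions to norms (Proposition~\ref{transfer}).
\item Section 3 sets up a rescaling procedure near a critical manifold. The normal coordinates survive as auxiliary variables, through which the vectors of a frame can exchange discrete information.
\item Section 4 treats the situation in which each vector has at least as many auxiliary variables as coordinates. There we realize the nerve of a convex cover by a Morse function with few critical values (Proposition~\ref{nerve}). The cover is made of shifted grids, an idea taken from Kolmogorov \cite{Ko}.
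\item Section 5 reaches that situation in a controlled number of steps (Theorem~\ref{levels}). The first step is a variant of Kirwan's functions of a moment map \cite{Ki}, which we analyze with Brockett's flow \cite{Br}.
\item Section 6 carries out Takens' fusion within the class of split functions (Proposition~\ref{fusion}) and proves Theorem~\ref{main}.
\end{itemize}

\textbf{Convention.} All functions are smooth, and $n$ is larger than a suitable absolute constant. \emph{Polynomially many} means at most $n^c$ with $c$ absolute. Only numbers of critical values and critical points are estimated in this way; small and large parameters may depend on all earlier choices. We write $[n]=\{1,\dots,n\}$ and $\PP=\PP^{n-1}(\R)$, and we represent lines by unit vectors.

\tableofcontents

\section{Auerbach bases and split functions}

For $f\colon\PP\to\R$ put $F_f(\{v_1,\dots,v_n\})=\sum_i f(v_i)$. Locally on $M$ the lines can be numbered, which gives submersions $\pi_i$ to $\PP$. A tangent vector of $M$ is a skew matrix $(\langle\dot v_i,v_j\rangle)$, and $d\pi_i$ extracts its $i$-th row.

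\begin{definition}
A line of a critical frame of $F_f$ is \emph{private} if it belongs to no other critical frame. A critical frame is \emph{tame} if it has a private line $v_1$, and a submersion $\varpi$ from a neighborhood of $v_1$ to some $\R^j$, $j\ge0$, such that the Hessian is nondegenerate on $\ker d(\varpi\circ\pi_1)$.
\end{definition}

\begin{proposition}\label{transfer}
If $F_f$ has exactly $k$ critical points, all tame, then there are smooth strictly convex norms, arbitrarily close to the Euclidean one, with exactly $k$ Auerbach bases.
\end{proposition}
\begin{proof}
For small $\eps$, the formula $\|x\|=|x|e^{-\eps f(x/|x|)}$ defines a smooth strictly convex norm. A basis of unit vectors is Auerbach exactly when the tangent hyperplane of the unit sphere at each vector is parallel to the other vectors. Hence Auerbach bases correspond to the critical points of
\[ \log|\det(v_1,\dots,v_n)|+\eps\sum_i f(v_i),\qquad |v_i|=1,\]
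on the space of unordered independent $n$-tuples of lines. The dual functionals of such a basis are $v_i+O(\eps)$, so all these critical points are within $O(\eps)$ of $M$.

The first summand has a nondegenerate maximum along $M$. Choose a tubular neighborhood of $M$ whose fibers, near each critical frame, keep the private line $v_1$ fixed. Maximizing along the fibers leaves a function $\eps F_\eps$ on $M$, and $F_\eps\to F_f$ in $C^\infty$. Near a critical frame, eliminate also the variables along the fibers of $\varpi\circ\pi_1$ by the implicit function theorem. This leaves functions $G_\eps\to G$ on a ball in $\R^j$, where $G$ has one critical point.

Add to $f$ a function supported near $v_1$ and equal to $(G-G_\eps)\circ\varpi$ on a fixed smaller neighborhood. It tends to zero in $C^\infty$ and changes $G_\eps$ into $G$. Doing this at all critical frames leaves exactly one critical point near each of them and none elsewhere.
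\end{proof}

\section{Models and their enlargements}

\subsection{Rescaling near a critical manifold}

\begin{definition}
A \emph{model} $\X$ consists of
\begin{itemize}
\item a vector bundle $\nn\to C$ over a compact manifold, the \emph{base}, with a fiberwise nondegenerate quadratic form $H$;
\item a vector bundle $\mathcal Y\to Y$ and, for every $(e,A)\in\nn$, an unordered set of \emph{columns} $x_i=(p_i,r_i)\in\mathcal Y$, locally given by smooth maps. The \emph{positions} $p_i\in Y$ are distinct and depend only on $e$, and the $r_i$ are linear in $A$.
\end{itemize}
Dimensions may vary between components. A function $H+\sum_i g(x_i)$ on $\nn$ is \emph{admissible} if $g=g_2+g_1$, where $g_1$ has bounded fiber derivative, and $g_2$ is the end of a path $g_2^s$ of fiberwise quadratic functions such that $g_2^0=0$ and all the forms $H+\sum_i g_2^s(x_i)$ are nondegenerate.

A \emph{solution} is an admissible Morse function each of whose critical points has a private column, that is, a column of no other critical point.
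\end{definition}

The manifold $M$ is a model with $\nn=0$. Its admissible functions are the split functions.

\begin{lemma}\label{cutoff}
An admissible function has compact critical set. Without changing this set, or the function near it, one may assume that $g$ has compact support.
\end{lemma}
\begin{proof}
The fiber derivative is a linear isomorphism plus a bounded term, which gives the first assertion. Only a compact part of $Y$ matters. Replace $g$ by $g_2^{s(|r|)}+\chi(|r|/T)g_1$, where $\chi$ is a cutoff equal to $1$ on $[0,1]$, and $s$ has compact support, equals $1$ on $[0,T]$, and satisfies $|us'(u)|\le\kappa$.

A column with $|r_i|\le\kappa|A|$ contributes $O(\kappa|A|)+O(1)$ to the fiber derivative. For the other columns, $s(|r_i|)-s(|A|)=O(\kappa\log\kappa^{-1})$. So the fiber derivative differs from that of the nondegenerate form at time $s(|A|)$ by $O(\kappa\log\kappa^{-1})|A|+O(1)$, uniformly in $T$. For small $\kappa$, the critical points therefore lie in a compact set independent of $T$. Now take $T$ large.
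\end{proof}

\begin{definition}
Let $F$ be an admissible Morse--Bott function on $\X$ with critical manifold $C'$. Write $O_k$ for terms vanishing to order $k$ along $C'$. A model $\X'$ with base $C'$ is an \emph{enlargement} of $F$ if
\begin{itemize}
\item $C'$ has a tubular neighborhood $\nn'\oplus\nn''$ in which $F=F|_{C'}+H'+H''+O_3$, where $H''$ is a quadratic form on $\nn''$;
\item there is a smooth map $\Phi$ to $\mathcal Y'$, defined near the columns of the points of $C'$, with $\Phi(x_i)=(p_i'+O_1,\ r_i'+O_2)$.
\end{itemize}
We say that $\nn''$ is \emph{discarded}. The \emph{cost} of the enlargement is the number of critical values of $F$.
\end{definition}

\begin{lemma}\label{zoom}
Let $F'$ be a solution of $\X'$.
\begin{enumerate}
\item Every model sufficiently $C^\infty$-close to $\X'$ has a solution with the same critical values, indices and private columns.
\item For small $\delta>0$, the model $\X$ has a solution whose critical points correspond bijectively to those of $F'$. The critical values are $F+\delta^2F'$, the Hessians are equivalent to $\operatorname{Hess}F'\oplus H''$, and private columns remain private.
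\end{enumerate}
\end{lemma}
\begin{proof}
Let $F'$ be given by a compactly supported $g$. Its critical points persist under small perturbations. Their values can be restored by adding to $g$ small functions that are constant near one private column and vanish near all other critical columns. This proves (1).

For (2), let $\Phi_\delta$ be $\Phi$ followed by fiberwise division by $\delta$, and let $\chi$ be a cutoff equal to $1$ near the columns of $C'$. Consider
\[ F+\delta^2\sum_i\chi(x_i)\,g(\Phi_\delta(x_i)).\]
The added term has derivative $O(\delta)$, so the critical points are within $O(\delta)$ of $C'$. Subtract $F|_{C'}$, divide by $\delta^2$ and rescale the normal coordinates by $\delta$. The resulting functions converge in $C^2$ on compact sets to $F'+H''$. We conclude as in (1).
\end{proof}

In particular, passing back through an enlargement multiplies the number of critical values by at most its cost.

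We say that a column \emph{knows} a locally constant function on the base if the value of this function is determined by the component of $Y$ that contains the position of the column. In an enlargement, any locally constant information that can be read from a column on $C'$ may be recorded in its new position. We always do so, and we say that the column \emph{learns} it. Once the columns know on which part of the base they are, we can choose admissible functions independently on the different parts.

\subsection{Wires}

\begin{definition}
Consider a group of $m$ columns, singled out by their positions. A \emph{wire} for the group is an orthogonal summand $\{b\in\R^m:\sum b_i=0\}$ of $(\nn,H)$ on which $H=\sum b_i^2$, such that $b_i$ is a coordinate of $r_i$ and no other coordinate of a column depends on $b$.
\end{definition}

An enlargement may produce a form $\sum c(p_i)b_i^2$ with $c>0$. A further enlargement, of cost one, replaces it by $\sum b_i^2$. We do this without comment.

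\begin{lemma}\label{code}
Let $\Sigma$ be a finite set and $\mu>0$. There are arbitrarily $C^\infty$-small functions $g_\sigma$, $\sigma\in\Sigma$, supported in a given neighborhood of $0\in\R$, such that the functions
\[ u_Z(t)=-\mu t^2/2+\sum_{\sigma\in Z}g_\sigma(t),\qquad Z\subseteq\Sigma,\]
all have maximum $0$, attained at pairwise distinct points $t_Z$.
\end{lemma}
\begin{proof}
Add the elements of $\Sigma$ one at a time. Near each point $t_Z$ already obtained, let the new function be $u_Z(t-\eps)-u_Z(t)$, and cut it off outside. For small $\eps$ all the functions remain strictly concave, and the new maxima are at the points $t_Z+\eps$.
\end{proof}

\begin{lemma}\label{wire}
Consider a group of $m$ columns with a wire. All sums over $i$ below run over this group.
\begin{enumerate}
\item If $\Theta=\sum\theta(p_i)$ is locally constant on the base, the group can learn it, at a cost not exceeding its number of values.
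\item Let $\Theta_\sigma=\sum\theta_\sigma(x_i)$, $\sigma\in\Sigma$, where the $\theta_\sigma$ are bounded in $C^1$ and independent of $b$. Let $c_Z$, $Z\subseteq\Sigma$, be sufficiently small numbers. There is a function $W(b_i,x_i)$, strictly convex in $b_i$ and equal to $b_i^2/2$ for large $|b_i|$, such that
\[ \min_b\sum W(b_i,x_i)=\Gamma(\Theta),\qquad \Gamma(1_Z)=c_Z,\qquad |\partial_\sigma\Gamma|\le1 .\]
Where $\Theta=1_Z$, every column of the minimizer determines $Z$.
\end{enumerate}
In particular, locally constant sums with values in $\{0,1\}$ can be learned at cost one.
\end{lemma}
\begin{proof}
For (1), replace $\sum b_i^2$ by $\sum(b_i-\theta(p_i))^2$. The minimum is $\Theta^2/m$, and there every column reads $\theta(p_i)-b_i=\Theta/m$.

For (2), apply Lemma~\ref{code} with $\mu=m$. Let $\psi$ be a small compactly supported function equal to $c_Z$ near $t_Z$. Put
\[ g(t,x)=-\frac{t^2}2+\sum_\sigma\theta_\sigma(x)g_\sigma(t)+\frac{\psi(t)}m,\qquad W(b,x)=\max_t\,\bigl(tb+g(t,x)\bigr).\]
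At the minimizer, the numbers $\partial_bW(b_i,x_i)$ have a common value $t$, and $b_i=-\partial_tg(t,x_i)$. Since $\sum b_i=0$, the minimum is
\[ \Gamma(\Theta)=\max_t\Bigl(-mt^2/2+\sum_\sigma\Theta_\sigma g_\sigma(t)+\psi(t)\Bigr).\]
If $\Theta=1_Z$, then $t=t_Z$, and each column reads this number as $\partial_bW$.

In both cases a column can compute its own entry of the minimizer from what it has read. The deviation from the minimizer is then a wire in the enlargement.
\end{proof}

\section{Solutions on products of orbits}

Partition $[m]$ into \emph{classes} $I_\alpha$. Let $V_\alpha\subset\R^m$ be the space of vectors supported on $I_\alpha$ with sum zero, and put $d_\alpha=\dim V_\alpha$. For a subspace $V\supseteq\bigoplus V_\alpha$ of dimension $d$, let $C(V)$ be the manifold of $d\times m$ matrices whose rows form an orthonormal basis of $V$, modulo permutations of the columns within classes. The group $O(d)$ acts transitively on it.

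The position of the $i$-th column is its class together with the vector $z_i\in\R^d$. Two vectors of the same class are at distance $\sqrt2$. We denote by $\mathcal O(V)$ the model with base $C(V)$ in which $\nn$ is a wire for all the columns.

\subsection{The nerve construction}

\begin{proposition}\label{nerve}
Let $2\le k\le n$. Consider a model with at most $n$ columns whose base is a product of manifolds $C(V)$ with $\dim V<k$. Suppose that $\nn$ is the orthogonal sum of a wire for all the columns and a bundle $\hh$ on which $H$ is definite. Suppose that each column in a factor other than a point has a vector $\tau_i\in\R^{k-1}$, which is a fiberwise linear function of $x_i$ independent of the wire, and that $(\tau_i)_i$ is surjective on each fiber of $\hh$.

Then, for all large $\Omega$, there is a solution with critical values in
\[ \Omega\cdot\bigl(n^{-4}\Z\cap[-20n^2,20n^2]\bigr).\]
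All its critical columns are private, and its Hessians are positive on the wire.
\end{proposition}
\begin{proof}
Assume that $H$ is positive on $\hh$. In the other case, change the sign of the function $\mathcal F$ below. Factors that are points take part only through the wire, and if all factors are points there is nothing to prove.

\textbf{Step 1: a convex cover.} Choose a $1$-periodic function $\chi\ge0$ such that $\chi\le1$ at distance at least $\frac1{3k}$ from $\Z$, $\chi\ge k+2$ at distance at most $\frac1{4k}$, and $\chi''>0$ at distance at least $\frac1{5k}$. Let $\delta>0$ be small. A \emph{cell} $\sigma$ consists of a class, a \emph{color} $c\in[k]$, and a cube of the grid with walls $z_a\in\delta(\Z+c/k)$. Finitely many cells are relevant. For a column in $\sigma$ put
\[ \rho_c(z)=\sum_a\chi(z_a/\delta-c/k)-R_\sigma,\qquad k<R_\sigma<k+1 .\]
The set $U_\sigma=\{\rho_c\le0\}$ is convex and lies in the interior of the cube. On it, $|\nabla\rho_c|\le c_1\delta^{-1}$ and $\nabla^2\rho_c\ge2c_2\delta^{-2}$, with $c_1,c_2>0$ independent of $\delta$.

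Each coordinate of $z$ is closer than $\delta/3k$ to a wall for at most one color. Hence every $z$ has a color with $\rho_c(z)<0$. Distinct columns lie in distinct cells. By Sard's theorem we may choose the $R_\sigma$ so that, at each point of the base, those functions $\rho_c(z_i)$ that vanish have independent differentials.

\textbf{Step 2: uniqueness of minima.} Assign a nonempty set of cells to every column. Let $\Psi_i$ be a convex function of the corresponding numbers $\rho_c(z_i)$, with positive partial derivatives, defined where these numbers are below a given negative constant. We claim that, for $\delta$ small independently of the $\Psi_i$, every critical point $z$ of $G=\sum\Psi_i$ is a nondegenerate strict global minimum.

It suffices to treat one factor. Let $\mu_i>0$ be the sum of the partial derivatives of $\Psi_i$ at $z$, and let $\xi_i$ be its gradient with respect to $z_i$. For another point $z'$ of the domain put $w_i=z_i'-z_i$. Then
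\[ G(z')-G(z)\ge\sum_i\langle\xi_i,w_i\rangle+c_2\delta^{-2}\sum_i\mu_i|w_i|^2,\qquad |\xi_i|\le c_1\delta^{-1}\mu_i .\]
Order the columns by decreasing $\mu_i$, and keep those that are not in the span of their predecessors. They form a basis. Since $z$ and $z'$ have the same Gram matrix, they satisfy the same linear relations. So the first sum equals $\sum\langle\xi_i',w_i\rangle$, taken over the basis, with $|\xi_i'|=O(\mu_i/\delta)$.

Criticality under $O(d)$ means that $\xi_i'=\sum_jL_{ij}z_j$ with $L$ symmetric. By symmetry, $L_{ij}=O(\min(\mu_i,\mu_j)/\delta)$. Equality of the Gram matrices gives $\langle z_i,w_j\rangle+\langle w_i,z_j\rangle=-\langle w_i,w_j\rangle$. Therefore
\[ \sum_i\langle\xi_i',w_i\rangle=-\frac12\sum_{i,j}L_{ij}\langle w_i,w_j\rangle=O(\delta^{-1})\sum_i\mu_i|w_i|^2 .\]
The implied constants depend only on $c_1$ and the Gram matrix. This proves the claim, and we fix $\delta$.

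\textbf{Step 3: the fiber function.} Put $T=10k$ and identify $\R^{k-1}$ affinely with $\{\tau\in\R^k:\sum\tau_c=T\}$. Choose $\phi$ with $\phi(0)=0$ such that
\begin{itemize}
\item $\phi'(s)=s$ for $s\le1$ and for large $s$, and $0<\phi'(s)\le s$ for $s>0$;
\item $\phi'\ge1$ on $[1,2]$, $\phi''<0$ on $(2,T+1]$, and $\phi'(s)=1-\frac s{2T}$ on $[3,T+1]$.
\end{itemize}
Let $\lambda(s)=s^2/2-\phi(s)\ge0$. Suppose that, for some number $\mu$,
\begin{equation}\label{fiber}
\text{each color satisfies }\phi'(\tau_c)=\mu\text{ or }\tau_c=\mu,
\end{equation}
and that the first alternative occurs at least once. Then $\mu>0$, all $\tau_c$ lie in $(0,T]$, and $\mu\le2$. The set $J=\{c:\tau_c>2\}$ is nonempty, and on it $\tau_c$ has a common value $s\ge8$. Hence $\mu<1$, and $\tau_c=\mu$ outside $J$. With $j=|J|$ we obtain $js+(k-j)\phi'(s)=T$, whose only solution is
\[ s_j=\frac{9k+j}{j-(k-j)/2T}.\]
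Call the resulting point $\tau_J$. It is a nondegenerate critical point of $\sum\phi(\tau_c)$, because $\sum 1/\phi''(\tau_c)=k-j-2Tj\ne0$.

The numbers $s_j$ are at least $9/k$ apart. Add to $\phi$ bumps of radius $1/k$ and height at most $n^{-4}$, constant near the $s_j$, so that the critical values $\omega_j$ at the points $\tau_J$ lie in $n^{-4}\Z$. This changes $\phi''$ by $O(n^{-2})$, so the preceding analysis is unaffected. We have $0\le\omega_j\le20k$.

\textbf{Step 4: the critical points.} Let $\beta(s)=e^s$ for $s\le-1$, $\beta'>0$ on $(-\infty,0)$, and $\beta=1$ on $[0,\infty)$. For large $\Lambda$, consider the following function of the base point and of the $\tau_i$:
\[ \mathcal F=\sum_{i,c}\bigl(\phi(\tau_{ic})+\lambda(\tau_{ic})B_{ic}\bigr),\qquad B_{ic}=\beta(\Lambda\rho_c(z_i)).\]
Take a sequence with $\Lambda\to\infty$ and $d\mathcal F\to0$. The $\tau_i$ are bounded, so we may assume that $z$, $\tau$ and $B$ converge. The derivative along the base is
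\[ \sum_{i,c}\Lambda\,\lambda(\tau_{ic})\,\beta'(\Lambda\rho_c(z_i))\,d\rho_c(z_i).\]
The coefficients tend to zero if the limit of $\rho_c(z_i)$ is nonzero. The remaining ones tend to zero by the independence in Step 1. In the limit, therefore, $\lambda(\tau_{ic})=0$ or $B_{ic}\in\{0,1\}$. Note that $\lambda'=0$ wherever $\lambda=0$.

The derivative in $\tau_i$ now gives \eqref{fiber}, with the first alternative when $B_{ic}=0$ and the second otherwise. Some $B_{ic}$ vanishes, by Step 1. So in the limit
\begin{equation}\label{limit}
\tau_i=\tau_{J_i},\qquad B_{ic}=0\ \text{ and }\ \rho_c(z_i)\le0\quad\text{for }c\in J_i .
\end{equation}
Call the cells that contain $z_i$ and have a color in $J_i$ \emph{active}. The set $Z$ of all active cells determines which of them belong to the same column.

For large $\Lambda$ there is at most one critical point of $\mathcal F$ for each $Z$, and it is nondegenerate. Indeed, eliminating $\tau_i$ near $\tau_{J_i}$ leaves $\omega_{|J_i|}+\Xi_i$, where $\Xi_i$ is a smooth function of the small numbers $B_{ic}$, $c\in J_i$. It vanishes at $0$ and has positive partial derivatives there. As a function of the $\rho_c$, its Hessian is
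\[ \Lambda^2\bigl(\diag(B_{ic}\,\partial_c\Xi_i)+O(B_{ic}B_{ic'})\bigr)>0 ,\]
so Step 2 applies. The critical value is $\sum_i\omega_{|J_i|}+o(1)$ as $\Lambda\to\infty$.

\textbf{Step 5: exact values.} For a cell $\sigma$ of color $c$, let $\theta_\sigma$ be the product of two cutoffs. The first is supported in the cube and equals $1$ near $U_\sigma$. The second vanishes for $\tau_c\le2$ and equals $1$ for $\tau_c\ge3$. Then $\Theta=1_Z$ on a fixed neighborhood of the limits \eqref{limit}. Outside this neighborhood, $|d\mathcal F|$ is bounded below uniformly for large $\Lambda$.

Fix a small $\eps$, then a large $\Lambda$, and apply Lemma~\ref{wire}(2). The function $\mathcal F+\eps\Gamma(\Theta)$ has the same critical points as $\mathcal F$, and the $c_Z$ can be chosen to cancel the errors $o(1)$. Every column determines $Z$. Finally consider the admissible function
\[ \Omega\Bigl(\mathcal F+\eps\sum_iW(b_i,x_i)\Bigr)+H|_\hh .\]
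Minimize over the wire and over the kernel of $(\tau_i)_i$, and divide by $\Omega$. What remains is $\mathcal F+\eps\Gamma(\Theta)$ plus $\Omega^{-1}$ times a fixed positive quadratic function of $\tau$. For large $\Omega$ the critical points persist and no new ones appear. We restore their values as in Lemma~\ref{zoom}.
\end{proof}

\subsection{Producing definite variables}

Let $\R^d=\bigoplus E_\alpha$ be an orthogonal decomposition, with projections $\Pi_\alpha$. Fix a connected graph on the indices with at least two edges. Let $A$ range over the skew matrices whose only nonzero blocks are the $E_\alpha\otimes E_\beta$ with $\alpha\beta$ an edge. We consider the quadratic forms
\begin{equation}\label{allowed}
\sum_\alpha\tr(\Pi_\alpha A^TK_\alpha A\Pi_\alpha),\qquad K_\alpha\text{ symmetric}.
\end{equation}
Among them are the \emph{separated} forms: orthogonal sums, over the edges, of forms $P\otimes1-1\otimes P'$ on $E_\alpha\otimes E_\beta$, with $P$ and $P'$ symmetric.

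\begin{lemma}\label{trade}
Two nondegenerate separated forms of equal index are joined by a path of nondegenerate forms \eqref{allowed}.
\end{lemma}
\begin{proof}
On an edge, the pairs of eigenvalues of $P$ and $P'$ with $p_a>p_b'$ form, once ordered, a Young diagram in a rectangle. Every diagram occurs. The forms with a given diagram form a connected set, since eigenbases can be rotated.

Take two edges $\alpha\beta$ and $\alpha\gamma$, a removable box of the first diagram and an addable box of the second. There is a separated form in which exactly these two eigenvalues vanish. After a rotation, its kernel is spanned by $u\otimes u'$ and $u\otimes u''$, with the same $u\in E_\alpha$. Matrices $K_\alpha$ supported on the span of $u'$ and $u''$ induce all quadratic forms on this kernel. Add a small multiple of the matrices inducing
\[ (x^2-y^2)\cos\vartheta+2xy\sin\vartheta,\qquad 0\le\vartheta\le\pi.\]
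This is a nondegenerate path that removes the first box and adds the second.

A box can be passed along a chain of edges in such a way that the intermediate diagrams are restored. An intermediate diagram that is not full receives a box and then gives it up; a full one does this in the opposite order. Using a neighboring edge in the same way, we can also move a box within one diagram. Repeatedly exchanging a box outside the target diagrams for a missing box of the target proves the lemma.
\end{proof}

\begin{corollary}\label{rectangles}
Suppose that the $E_\alpha$ are grouped into at least two blocks, and that two summands are adjacent when they lie in different blocks. Suppose that each block is either a single summand of dimension at most $d/200$ or consists of lines. Fix an adapted orthonormal basis, and \emph{reserve} one basis vector in each summand of dimension at least two.

Then every nondegenerate separated form can be deformed as in Lemma~\ref{trade} into a diagonal form with the following properties.
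\begin{enumerate}
\item Each $E_\alpha$ of dimension at least two has a set $D_\alpha$ of $\lfloor d/100\rfloor$ unreserved basis vectors outside it. The spaces $\hh_\alpha=E_\alpha\otimes\operatorname{span}D_\alpha$ involve disjoint sets of entries, and the form is definite on their sum.
\item If the form has a negative direction, it has one among the remaining entries.
\end{enumerate}
\end{corollary}
\begin{proof}
Arrange the basis cyclically, with each summand as an arc ending in its reserved vector, if it has one. Let $D_\alpha$ consist of the first unreserved vectors after $E_\alpha$. They lie within $d/50$ places, so two summands cannot both use vectors of the other. Thus each edge meets at most one $\hh_\alpha$, in a rectangle.

The sum of the $\hh_\alpha$ has dimension at most $\sum\dim E_\alpha\cdot d/100$, summed over the summands of dimension at least two. The number of entries is at least $\frac12\sum\dim E_\alpha(d-\dim E_\alpha)$, which is more than twice as large. Choose diagrams with the correct total size that give the majority sign to all the rectangles.
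\end{proof}

\begin{proposition}\label{balanced}
Suppose that $m\le n$, $V=\bigoplus V_\alpha$ and $0<\max d_\alpha\le d/200$. Then $\mathcal O(V)$ has a solution with polynomially many critical values and no local maximum, all of whose critical columns are private.
\end{proposition}
\begin{proof}
The matrices $\Pi_\alpha=\sum_{i\in I_\alpha}z_iz_i^T$ are complementary orthogonal projections. They fiber $C(V)$ over a partial flag manifold, with fiber $\prod C(V_\alpha)$. Put $\Theta_{\alpha a}=(\Pi_\alpha)_{aa}$. The height function $\sum\alpha a\,\Theta_{\alpha a}$ is Morse on the flag manifold. Its critical points are the coordinate decompositions, and its critical values are integers in $[0,n^3]$.

At these points each $\Theta_{\alpha a}$ is critical and equals $0$ or $1$. Replace the form on the wire by $\eps\sum W$, from Lemma~\ref{wire}(2) with $c_Z=0$. For small $\eps$, this changes neither the critical decompositions nor the values, and all columns learn the decomposition.

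Enlarge using the coordinates $\exp(A)e$. We keep the wire and the vectors $Az_i$, and the Hessian in $A$ is separated. The forms \eqref{allowed} are sums over the columns of $\langle Az_i,K_\alpha Az_i\rangle$, so the deformation of Corollary~\ref{rectangles} is admissible.

Put $k=\lfloor d/200\rfloor+1$. If $d_\alpha\le1$, then $C(V_\alpha)$ is a point. Otherwise, the components of $Az_i$ along $D_\alpha$ provide two vectors $a_i,a_i'\in\R^{k-1}$, subject only to $\sum a_i=\sum a_i'=0$ over $I_\alpha$. For a nonzero linear form $l$ on $E_\alpha$, the vectors $\tau_i=a_i+l(z_i)a_i'$ are unconstrained, because $l(z_i)$ is not constant on $I_\alpha$. Apply Proposition~\ref{nerve} to $\bigoplus\hh_\alpha$, and leave the form on the remaining entries as it is.
\end{proof}

\section{A split function with few critical values}

\subsection{Decomposition into blocks}

Put $R=10^6$ and choose a prime $p$ with $n<p\le2n$. The fractional parts $\{Rm/p\}$, $m\in[n]$, are distinct nonzero multiples of $1/p$. Order the pairs $(a,m)\in[n]^2$ first by $a$ and then by $\{Rm/p\}$, and number them by the \emph{nodes} $\nu=1,\dots,n^2$. For the node $\nu$ of $(a,m)$, put $\theta_\nu=R/p-\nu n^{-6}$ and
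\[ \gamma_b^\nu=\beta_b^\nu-\theta_\nu,\qquad
\beta^\nu_b=\begin{cases}1&b<a,\\ \{m\theta_\nu\}&b=a,\\ 0&b>a.\end{cases}\]
From one node to the next, every coordinate of $\gamma^\nu$ increases by at least $n^{-6}$. So there is a vector $\bar\gamma^\nu\in n^{-8}\Z^n$ with strictly decreasing coordinates that lies strictly between $\gamma^\nu$ and $\gamma^{\nu+1}$. Choose a path $\gamma\colon\R\to\R^n$ such that
\begin{itemize}
\item $\gamma_b'>0$ and $\gamma_1\ge\dots\ge\gamma_n$;
\item $\gamma_b(t)=\gamma_b^\nu+t-\nu$ near each node $\nu$, and also beyond the two extreme nodes;
\item $\int_\nu^{\nu+1}\gamma=\bar\gamma^\nu$.
\end{itemize}
This is possible. The paths with the first two properties form a convex set, and they can linger near any point close to $\bar\gamma^\nu$. Their integrals therefore fill a neighborhood of $\bar\gamma^\nu$.

Let $S\subseteq[n]$ have $m\ge1$ elements, and put $r=\lfloor Rm/p\rfloor+1\le\min(m,R)$. We call $r$ the \emph{rank} of $S$ and its $r$ smallest elements \emph{leading}. Let $\nu(S)$ be the node of $(a,m)$, where $a$ is the last leading element. The increasing function $\sum_{b\in S}\gamma_b(t)$ vanishes exactly at $t=\nu(S)$. In particular, no proper nonempty subset of $S$ has sum zero there.

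Let $C_S$ be the set of frames of $\R^S$ all of whose vectors satisfy
\[ q_S(v)=\sum_{b\in S}\gamma_b^{\nu(S)}v_b^2=0 .\]
For $a\in S$ and $b\in S'$ in different blocks of a partition of $[n]$, put
\[ h_{ab}=-n^8\int_{\nu(S)}^{\nu(S')}(\gamma_a-\gamma_b).\]
This is a nonzero integer with $|h_{ab}|\le n^{11}$, and it is strictly monotone in each of the two nodes. It is negative when $a$ and $b$ are the last leading elements of their blocks.

\begin{definition}
The model $\X_1$ has as its base the disjoint union of the products $C_\pi=\prod_{S\in\pi}C_S$ over all partitions $\pi$ of $[n]$. Over $C_\pi$, the bundle $\nn$ consists of one wire for each block, together with the skew matrices $A$ supported between different blocks, with the form $\sum_{a<b}h_{ab}A_{ab}^2$. A column is $(S,v_i;Av_i,b_i)$, up to the sign of $v_i$.
\end{definition}

\begin{proposition}\label{first}
The sets $C_S$ are manifolds. A solution of $\X_1$ with $L$ critical values gives a solution of $M$ with the same indices and at most $3n^{11}L$ critical values.
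\end{proposition}
\begin{proof}
We first check that the map $(q_S(v_i))_i$, from frames of $\R^S$ to vectors with sum zero, is a submersion along $C_S$. A relation $\sum\mu_i\,dq_S(v_i)=0$ says that $(\mu_i-\mu_j)q_S(v_i,v_j)=0$. The vectors with a given $\mu_i$ then span an invariant subspace on which $q_S$ has trace zero. This subspace must be $\R^S$, so the $\mu_i$ are equal.

Let $K(t)=-n^8\diag\int_1^t\gamma$, which is an integer matrix at the nodes. Put
\[ f(v)=\max_t\,\langle v,K(t)v\rangle .\]
The maximum is attained at a single point $t(v)$ and is nondegenerate, so $f$ is smooth. Consider a critical frame of $F_f$. Let $t^1<\dots<t^s$ be the values of the $t(v_i)$, and let $\Pi_j$ project onto the span of the vectors with $t(v_i)\le t^j$. The flag $(\Pi_j)$ is critical for $\sum_{j<s}\tr(D_j\Pi_j)$, where $D_j=K(t^j)-K(t^{j+1})$ has nonincreasing diagonal entries. Move the flag by $e^{uQ}$, with $Q$ diagonal and strictly decreasing. The derivative at $u=0$ is
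\[ \sum_{j<s}\sum_{a,b}(D_{j,a}-D_{j,b})(Q_a-Q_b)(\Pi_j)_{ab}^2 .\]
All terms are nonnegative, so $\Pi_j$ commutes with $D_j$.

If $D_{j,a}=D_{j,b}$, then $\gamma_a=\gamma_b$ on $[t^j,t^{j+1}]$. Hence the range of $\Pi_j-\Pi_{j-1}$ is invariant under $\diag\gamma(t^j)$. The trace on this range is zero by the definition of $t(v)$, so $t^j$ is a node. But then the entries of each $D_j$ are distinct, and all $\Pi_j$ are diagonal. Thus the frame lies in some $C_\pi$. Conversely, $C_\pi$ is critical, with an integer value of modulus at most $n^{11}$.

Near $C_\pi$ use the coordinates $\exp(A)e$, where $e$ is a frame adapted to $\pi$, and put $b_i=q_S(v_i)$ for the vectors of $e$. Expanding the maximum at $t=\nu(S)$ gives
\[ F_f=\text{const}+\sum_{a<b}h_{ab}A_{ab}^2+\sum_ic(v_i)b_i^2+O_3,\qquad c>0.\]
So $F_f$ is Morse--Bott.

It remains to let each vector determine its block. Near the node $\nu$ of $(a,m)$, add to $K_{bb}(t)$ the function $g_b(t-\nu)$ of Lemma~\ref{code}, with $\Sigma=[n]$ and $\mu=n^8m$. Then $\sum_{b\in S}K_{bb}$ keeps its maximal value, but attains it at a point $t_S$ that determines $S$. The frames adapted to $\pi$ with $t(v_i)=t_S$ on each block form a critical manifold close to $C_\pi$, with the old critical value. There are no other critical points, because after a small perturbation all of them lie on a graph over the old critical manifold.

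The perturbed function has an enlargement in which the columns know $S$ and nothing is discarded. It tends to $\X_1$ as the $g_b$ tend to zero. Apply both parts of Lemma~\ref{zoom}.
\end{proof}

\subsection{A single block}

Let $y_i\in\R^r$ be the vector of leading coordinates of $v_i$. The equation $q_S(v_i)=0$ reads $\sum\beta^\nu_ay_{ia}^2=\theta_\nu$. In particular $|y_i|^2\ge\theta_\nu\ge R/3n$.

\begin{lemma}\label{labels}
There is an absolute constant $\ell_0$ with the following property. Each $C_S$ carries a Morse--Bott function $\sum\varphi(y_i)$ whose critical set is a union of polynomially many manifolds $C(V)$. Each of them has at most $\ell_0$ classes, of size at most $3n/R$, and $y_i$ is constant on each class.
\end{lemma}
\begin{proof}
If $r=1$, take $\varphi=0$ and choose the signs so that $y_i>0$. Let $2\le r\le R$. Rescale the coordinates so that the $y_i$ lie on the unit sphere. The ordered, signed frames of $C_S$ then form a principal $O(m-r)$-bundle over
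\[ \mathcal B=\Bigl\{y\in(S^{r-1})^m:\sum y_iy_i^T=\Delta\Bigr\},\]
for a diagonal matrix $\Delta$. By the first paragraph of the previous proof, these equations are independent apart from the trace. So $y$ is critical for $\sum\varphi(y_i)$ exactly when all $y_i$ are critical points of $\varphi-L$ on the sphere, for one quadratic form $L$.

We choose $\varphi$ once for each $r$, independently of $n$. Take it generic in the Banach space of even real functions on the sphere with a bounded holomorphic extension to a fixed complex neighborhood. Polynomials interpolate arbitrary jets at finitely many points that are distinct up to sign. Hence the theorems of Sard and Baire give the following two properties.

First, every $\varphi-L$ has finitely many critical points. Otherwise, since an analytic function has finitely many critical values, it would have arbitrarily many critical points on one level. Having $u$ such points imposes $u(r-1)+u-1$ conditions on $u(r-1)+\binom{r+1}2$ parameters.

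Second, $\sum\varphi(y_i)$ is Morse on each of the countably many manifolds $\mathcal B$. Indeed, stratify $\mathcal B$ by the coincidences among the $\pm y_i$. On a stratum, criticality imposes as many independent conditions on the jets of $\varphi$ as the dimension of the stratum. Degeneracy imposes at least one more, since we may add a multiple of the metric to all the Hessians of $\varphi$.

In a family of sets definable from polynomials and restricted analytic functions, the finite members have uniformly bounded cardinality \cite{vdD}. So each $\varphi-L$ has at most $\ell_0$ critical points. Regarding $\Delta$ and the multiplicities of the $\pm y_i$ as real parameters, we see in the same way that each choice of multiplicities allows boundedly many critical points, up to signs and order. In total there are $O(m^{\ell_0})$.

The fiber over such a point is $C(V)$, where the classes are given by the values of $\pm y_i$, and $V$ is the orthogonal complement of the $r$ leading rows. Finally, in the original coordinates $\sum y_iy_i^T=I$, so a class has at most $|y_i|^{-2}\le3n/R$ elements.
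\end{proof}

When we enlarge this function, we keep the wire of the block. The critical manifolds $C(V)$ have different multisets of vectors $\pm y_i$. Assign distinct powers of $n+1$ to these vectors. By Lemma~\ref{wire}(1), the columns can then learn their critical manifold at polynomial cost.

Call $S$ \emph{large} if $|S|>n/200$, and \emph{small} otherwise.

\begin{proposition}\label{large}
For large $S$, the model formed by $C_S$ and its wire has a solution with polynomially many critical values, polynomially many local minima and no local maximum. All its critical columns are private.
\end{proposition}
\begin{proof}
Lemma~\ref{labels} leads to polynomially many models $\mathcal O(V)$. We continue with functions of the first row $u$, which ranges over the unit sphere of $V$. A nondegenerate critical point $u$ leads to the model $\mathcal O(V\cap u^\perp)$, with the classes refined by the values of $u$. Each time, the columns learn the branch as above, and the tangent space of the sphere is discarded.

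If $V\ne\bigoplus V_\alpha$, take a unit vector $w\in V$ that is constant on classes, and use $\sum w_iu_i$. This gives two branches $u=\pm w$ and does not refine the classes. After at most $\ell_0$ such steps, $V=\bigoplus V_\alpha$. At this point
\[ d\ge n/200-\ell_0\ge1000\max d_\alpha .\]

Now use $\sum_\alpha c_\alpha\sum_{i\in I_\alpha}u_i^2+\eps\sum_iu_i^3$, where the $c_\alpha$ are distinct and the smallest belongs to a largest class. For small $\eps$, the critical points are those of $\sum u_i^3$ on the unit spheres of the $V_\alpha$. Such a point takes two values on $I_\alpha$. The Hessian on the sphere of $V_\alpha$ is positive on the vectors of sum zero supported where $u$ is larger, and negative on those supported where $u$ is smaller. Thus the function is Morse, with $d$ critical points up to permutations. Exactly one is a local minimum, and it splits a single column off a largest class.

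Repeat this step on the minimal branch as long as $\mu=\max d_\alpha\ge2$. We always reduce a largest class, so each $d_\alpha$ is at least the minimum of $\mu-1$ and its initial value. Hence $d\ge1000(\mu-1)\ge500\mu$ throughout. All the side branches therefore satisfy the hypothesis of Proposition~\ref{balanced}, and we solve them by that proposition. They produce no local minimum, since a negative direction has been discarded.

When $\mu\le1$, we have $d\le\ell_0$. We then repeat the step on all branches until $d=0$. This gives at most $\ell_0!$ points, on which the form of the wire is a solution.

The resulting tree has polynomially many leaves. By Lemma~\ref{zoom}, the number of critical values of the final solution is at most the sum of their numbers over the leaves. Local minima come only from the leaves that are points.
\end{proof}

\subsection{Assembling the blocks}

\begin{theorem}\label{levels}
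The model $M$ has a solution with polynomially many critical values and polynomially many local extrema.
\end{theorem}
\begin{proof}
By Proposition~\ref{first} it suffices to find such a solution of $\X_1$.

\textbf{Step 1: inside the blocks.} On each large block use the solution of Proposition~\ref{large}. On each small block use Lemma~\ref{labels}, and let its columns learn their critical manifold. In the enlargements, keep $A$ and the wires of the small blocks.

The cost is polynomial. Indeed, blocks of rank one contribute nothing, a partition has at most $R$ other blocks, and the choices for $S$ can be made to depend only on $\nu(S)$.

The new base is a union of \emph{pieces}. A piece is specified by $\pi$ and by a \emph{state} of each block. The state is a single frame for a large block and a manifold $C(V)$ for a small one. Each column knows its block and the state of that block. Its vector $y_i\ne0$ is constant on each piece.

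\textbf{Step 2: reading the partition.} Let $S_1$ be the block containing $1$, and let $e_1,\dots,e_n$ be the standard basis. Suppose that a set $B\subseteq[n]\setminus S_1$ is chosen for each $\pi$, in such a way that $\sum_{b\in B}A_{b1}$ is a sum of linear functions of the columns. Define $\zeta$ by $\zeta_b=1/h_{1b}$ for $b\in B$ and $\zeta_b=0$ otherwise. Consider the admissible function
\begin{equation}\label{probe}
H-2\sum_{b\in B}A_{b1}+\sum_{i:\,v_{i1}\ne0}v_{i1}^2\,\psi(Av_i/v_{i1}).
\end{equation}
Distinct vectors $\zeta$ are at least $n^{-22}$ apart. So we can choose $\psi$, constant near each $\zeta$ and with Hessian of norm less than $1$, such that
\[ \psi(\zeta)-\sum_b\zeta_b\in n^{-50}\Z\cap[-n,n].\]
The last term of \eqref{probe} has Hessian in $A$ of norm less than $1$, whereas $|2h_{ab}|\ge2$. Hence each fiber has just one critical point. It has $Ae_1=\zeta$, with all entries outside the first row and column zero. Its value is $\psi(\zeta)-\sum\zeta_b$ and its Hessian is that of $H$. So \eqref{probe} is Morse--Bott with polynomially many critical values.

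On its critical set, $Av_i$ equals $v_{i1}\zeta$ for columns in $S_1$ and $-\langle\zeta,v_i\rangle e_1$ for the others. There is an enlargement keeping all of $\nn$ provided that each column can subtract this offset. This is the case if the offset has finitely many possible values, or is a known function of the position. We use the construction twice.

First let $B$ consist of the smallest elements of the other blocks. For $b=\min S$ we have $A_{b1}=-\sum v_{ib}\langle Av_i,e_1\rangle$, summed over the columns of $S$. The offsets have finitely many values, since $b$ is leading. A column of $S$ with $v_{ib}\ne0$ learns $h_{1b}$, and hence $\nu(S_1)$. For each $\nu$, the sum of $v_{ib}^2$ over the columns of $S$ that have read the node $\nu$ is $0$ or $1$. By Lemma~\ref{wire}, all columns of small blocks learn $\nu(S_1)$ at cost one.

Next let $B=[n]\setminus S_1$, and write $A_{b1}=\sum v_{i1}\langle Av_i,e_b\rangle$, summed over the columns of $S_1$. The columns of the small blocks other than $S_1$ now know their offsets. All other offsets have finitely many values. The columns with $v_{i1}\ne0$ learn every $h_{1b}$, hence the node of the block of every $b$, hence $\pi$.

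\textbf{Step 3: informing all columns.} Let $a=\min S$. Suppose that the columns of $S$ with $v_{ia}\ne0$ know the pair $\omega$ formed by $\pi$ and the state of $S$. For each $\omega$ choose a generic vector $\kappa^\omega$ supported on the leading coordinates of the other blocks. Translate the variable $A$ in $H$ by the skew matrix $\kappa^\omega e_a^T-e_a(\kappa^\omega)^T$.

This adds to $H$ a linear combination of the $A_{ba}=\sum v_{ia}\langle Av_i,e_b\rangle$ and of $1=\sum v_{ia}^2$, with coefficients depending on $\omega$. The result is therefore admissible, and its only critical value is $0$. A column outside $S$ has the offset $-\langle\kappa^\omega,y_i\rangle e_a$. Since $y_i\ne0$ and the $\kappa^\omega$ are generic, it learns $\omega$.

Do this for $a=1,\dots,n$ in turn, leaving $H$ unchanged on the pieces where $a$ is not the smallest element of a block. The total cost is one. Afterwards every column knows its piece, so we may treat each piece separately.

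\textbf{Step 4: the small blocks.} Suppose that $\pi$ has at least two blocks. Decompose $\R^n$ into the small blocks and the individual lines of the frames of the large blocks. By rotating the operators $P$ and $P'$ on the large blocks, we first deform the form in $A$ into one that is separated for this finer decomposition. Then apply Corollary~\ref{rectangles}. Both deformations are admissible.

For each small block with $|S|\ge2$, apply Proposition~\ref{nerve} to its state, its wire and $\hh_S$. Here $k=\lfloor n/100\rfloor+1$, and $\tau_i$ consists of the components of $Av_i$ along $D_S$. Use the same $\Omega$ for all blocks and pieces. Add these solutions and the diagonal form on the remaining entries of $A$. We obtain an admissible Morse function with polynomially many critical values.

\textbf{Step 5: a private column.} On a given piece, a critical point is a tuple $(\omega_S)$ of critical points of the small blocks with $|S|\ge2$, and each column of $S$ determines $\omega_S$. If there are at least two such blocks, fix one of them, $S_*$. Let $A_S$ be the entry of $A$ between the reserved vectors of $S$ and $S_*$. It occurs in the function only through a term $hA_S^2$.

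Using the columns of $S$, replace this term near the critical points by $h(A_S-\kappa(\omega_S))^2$, where $\kappa$ is injective and very small, and cut off the change. The critical values and indices are unchanged. A column of $S_*$ that is not orthogonal to the reserved vector of $S_*$ now determines all the $\omega_S$. So we have a solution.

\textbf{Step 6: local extrema.} If $\pi$ has at least two blocks, some $h_{ab}$ is negative. By Corollary~\ref{rectangles}(2), there is then no local minimum. The partition with one block gives polynomially many local minima, by Proposition~\ref{large}. A block with at least two elements excludes local maxima, by Propositions~\ref{nerve} and~\ref{large}. The partition into singletons gives one critical point.
\end{proof}

\section{Fusion of critical points}

\begin{lemma}\label{forms}
Let $\mathcal U$ be a spanning set of nonzero linear forms on a vector space. Suppose that $\mathcal U$ cannot be divided into two nonempty parts with independent spans. Then, for any quadratic form $H_0$, the nondegenerate forms of a given index in $H_0+\operatorname{span}\{u^2:u\in\mathcal U\}$ form a nonempty connected set.
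\end{lemma}
\begin{proof}
A basis $(u_j)$ taken from $\mathcal U$, with signs $\eps_j$, singles out a component. It is the one containing $H+\sum\eps_jT_ju_j^2$ for any fixed $H$ in the affine space and all large $T_j$. Every component arises in this way from any given basis. Indeed, the determinant is affine in the coefficient of $u_j^2$, so we can move each coefficient in turn as far as we like in one of the two directions.

If $x\in\mathcal U$ has a nonzero $u_1$-coordinate, replacing $u_1$ by $x$ with the same sign does not change the component. To see this, use the path
\[ H+T\Bigl(\eps_1\bigl((1-s)u_1^2+sx^2\bigr)+T'\sum_{j>1}\eps_ju_j^2\Bigr),\qquad T\gg T'\gg1 .\]
If $x$ involves both $u_1$ and $u_2$, we can replace $u_1$ by $x$, then $u_2$ by $u_1$, then $x$ by $u_2$. This exchanges the two signs. By hypothesis, these transpositions generate all permutations of the signs.
\end{proof}

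\begin{proposition}\label{fusion}
Suppose that $M$ has a solution with $L$ critical values and $E$ local extrema. Then there is a split function with at most $E+LN(nE)^2$ critical points, all of them tame.
\end{proposition}
\begin{proof}
Let $F=F_f$ be the solution. We modify $f$ repeatedly and keep the notation.

\textbf{Step 1: preparation.} We first make all critical lines private. Adding a small multiple of the squared distance near each critical line adds a positive definite form to each Hessian. So we may assume that each Hessian is nondegenerate on $\ker d\pi_1$, where $v_1$ is a private line. A small linear term at $v_1$ then moves $v_1$ in any prescribed direction. A direction orthogonal to no other line of the frame moves all the lines. Other critical points are not affected, and a constant near $v_1$ restores the value.

Let $p$ be a critical point that is not a local extremum. Apply Lemma~\ref{forms} to the nonzero covectors in $\bigcup_i\pi_i^*T^*\PP$; any two of these subspaces have a line in common. The Hessian $H$ at $p$ can thus be deformed admissibly into $H+T\sum\eps_{ij}A_{ij}^2$, with $T$ large and $\eps_{12}\ne\eps_{13}$. By Lemma~\ref{zoom} and its proof, we can make the Hessian at $p$ as close to this form as we wish, without changing the critical values.

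Then $H^{-1}$ is nondegenerate and indefinite on $\pi_1^*T^*\PP$. A generic null covector $\pi_1^*\sigma_p$ gives a tangent vector $X_p$ with
\[ H(X_p,\cdot)=\pi_1^*\sigma_p,\qquad H(X_p,X_p)=0,\]
and with no zero off-diagonal entry in its first row. By the Morse lemma, $X_p$ is tangent to a short arc through $p$ in its level set.

\textbf{Step 2: threading.} Let $M'$ be the complement of the critical set. Its fundamental group is finite. Consequently, the graph whose vertices are the components of $M'\cap\{F\ne c\}$ and whose edges are the components of $M'\cap\{F=c\}$ is a tree. Each vertex accounts for a local extremum, so there are fewer than $E$ edges. In the $n$-fold covering of frames with a marked line, this level has fewer than $nE$ components.

Lift the short arc through $p$ by marking $v_1$. Group the non-extremal critical points by their value, their index and the unordered pair of components containing the two halves of the arc. There are at most $LN(nE)^2$ groups. We will replace each group by one critical point, treating all the groups at once.

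Join the short arcs of a group into a path $e(t)=\{v_1(t),\dots,v_n(t)\}$ in the level set, with $v_1(t)$ marked and $e(t_p)=p$. By general position:
\begin{itemize}
\item the curves $v_i(t)$ of all the groups are disjoint embedded arcs in $\PP$, and they avoid the lines of the local extrema;
\item the graph of nonzero entries of the skew matrix $e'(t)$ is connected for all $t$.
\end{itemize}
Both conditions already hold near the critical points. From now on, \emph{the arcs} are the curves $v_i$.

Let $U_i(t)$ be the pullback under $\pi_i$ of the conormal space of the arc $v_i$. A skew matrix each of whose rows is proportional to the corresponding row of $e'(t)$ is a multiple of $e'(t)$. So the $U_i(t)$ span the annihilator of $e'(t)$. It follows that the $1$-jet of $F$ along the path can be changed arbitrarily by changing $f$ near the arcs. Small changes require small changes of $f$, uniformly for nearby paths.

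Extend $\sigma_p$ to a conormal field $\sigma(t)$ along $v_1$. Near $t_p$ we have
\begin{equation}\label{jet}
dF(e(t))=(t-t_p)\,\pi_1^*\sigma(t),
\end{equation}
up to an error $O((t-t_p)^2)$. We remove the error by a function that vanishes on the arcs and vanishes to third order at the lines of $p$. Cut off in small balls, this function is $C^2$-small.

Now perturb the paths generically in $M$, and restore the constancy of $F$ along them and \eqref{jet} by a small change of $f$. This achieves two more properties. All off-diagonal entries of $e'(t)$ are nonzero for a dense set of $t$. Moreover, any $n-2$ mutually orthogonal lines on the arcs belong to a single frame $e(t)$. Indeed, taking $j_1,\dots,j_u$ of them at $u\ge2$ different times would impose $\sum_{a<b}j_aj_b\ge\max(n-3,\binom u2)>u$ conditions.

\textbf{Claim.} Fix conormal fields $\xi$ along the arcs. After a generic small perturbation of $f$ that is flat along the arcs, the following holds. If a frame $e$ has a line on the arcs and does not lie on one of the paths, then $dF(e)$ is not in the span of the pullbacks of $\xi$ at those lines of $e$ that lie on the arcs.

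\textit{Proof of the claim.} Suppose that exactly $j$ lines of $e$ lie on the arcs. Then $1\le j\le n-2$. By perturbing $f$ at the other lines, we can vary $j(n-j)+\binom{n-j}2$ components of $dF(e)$ freely. The unknowns are $j$ coefficients, $\binom{n-j}2$ parameters for the other lines, and the times. There are at most $j$ times, and only one if $j=n-2$. In each case there are fewer unknowns than equations, and Sard's theorem applies. \hfill$\blacksquare$

\textbf{Step 3: the differential along the paths.} Shorten each path so that \eqref{jet} holds from the first and last $t_p$ up to its ends. Reparametrize it by an interval $[-K,K]$, with all $t_p\in[-1,1]$ and with $K$ large. Put $\phi(t)=\prod_p(t-t_p)$. Rescale $\sigma$ near the $t_p$ and extend it to a nowhere vanishing conormal field along $v_1$, so that
\begin{equation}\label{straight}
dF(e(t))=\phi(t)\,\pi_1^*\sigma(t)
\end{equation}
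holds near the $t_p$ and on the two end segments. We arrange that it holds for all $t$.

Between consecutive $t_p$, both sides are nowhere vanishing sections of the annihilator of $e'$, which has rank $N-1\ge3$. They are therefore homotopic through such sections, relative to the ends. Divide the homotopy into small steps. Write the increment of one step as $\sum\pi_i^*\xi_i$, with $\xi_i$ conormal and zero near the $t_p$. If the steps are small enough, then $dF+\sum\lambda_i\pi_i^*\xi_i\ne0$ along the support of $\xi$, for all $\lambda_i\in[0,1]$.

Apply the claim to $\xi$. Then add to $f$ the functions $\chi(|w|)\langle\xi_i(t),w\rangle$, where $w$ is a normal coordinate of the arc. Here $\chi$ is a cutoff equal to $1$ near $0$, supported in $[0,\kappa]$, with $|u\chi'(u)|\le\kappa$. The differentials of these functions are $\lambda\xi_i+o(1)$, with $\lambda\in[0,1]$. A limit of new critical points as $\kappa\to0$ would contradict either the claim or the smallness of the step. So for small $\kappa$ no critical point is created. After finitely many steps \eqref{straight} holds everywhere.

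\textbf{Step 4: the Hessian along the paths.} Choose coordinates $(t,s,w')$ near the arc $v_1$, in which the arc is $\{s=0,\,w'=0\}$ and $ds=\sigma$ on it. Regard them also as functions on $M$. By \eqref{straight}, $e(t)$ is a critical point of $F$ on its fiber of the map $(t,s)$. Let $H_t$ be the Hessian on the tangent space $W_t$ of this fiber, which has dimension $N-2$. If the group has index $\iota$, then $H_{t_p}$ is nondegenerate of index $\iota-1$, because $W_{t_p}$ is a complement of the null vector $X_p$ in its $H$-orthogonal space.

Adding to $f$ terms quadratic in the normal coordinates of the arcs changes $H_t$ by arbitrary combinations of squares of elements of the $U_i(t)$. Such terms can be cut off so as to be $C^1$-small. If they vanish near the $t_p$, they therefore create no critical point.

The $U_i(t)$ span $W_t^*$, so nondegenerate forms of index $\iota-1$ are available near every $t$. When all off-diagonal entries of $e'(t)$ are nonzero, the hypothesis of Lemma~\ref{forms} holds as well. Indeed, for a proper nonempty $I\subset[n]$, the common kernel of the $U_i$, $i\in I$, has dimension at most $1+\binom{n-|I|}2$. The bounds for $I$ and its complement add up to at most $N-n+3<N-2$. We can thus patch the local choices at such times, and assume that $H_t$ is nondegenerate for all $t$.

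\textbf{Step 5: fusion.} Apply the claim once more, with $\xi=\sigma$ on the arcs $v_1$ and $\xi=0$ on the others. By the Morse lemma with parameters, near the path there are coordinates $(t,s,w)$ on $M$ in which
\[ F=c+G(t,s)+Q(w),\qquad G=s\,(\phi(t)+O(s)),\]
with $Q$ a nondegenerate quadratic form. The zeros of the second factor of $G$ are curves transverse to $\{s=0\}$. Straighten them by changing $t$, and absorb a unit into $s$. This gives $G=s\phi(t)$. The new $t$ and $s$ are still functions of $v_1$, and still $ds=\sigma$ on the arc.

Let $\varrho_0$ vanish only at $0$, equal $1$ outside $[-1,1]$, and satisfy $s\varrho_0'(s)\ge0$. Let $\chi_1$ be a cutoff supported in $(-K,K)$ and equal to $1$ on $[-K/2,K/2]$. Put
\[ \varrho=1-\chi_1(t)\bigl(1-\varrho_0(s/\kappa)\bigr),\qquad G'=s\prod_p(t-t_p\varrho).\]
The origin is the only critical point of $G'$. To check this, let $k$ be the size of the group.
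\begin{itemize}
\item For $|t|\ge K/2$, we have $\partial_sG'=t^k(1+O(1/K))$, uniformly in $\kappa$.
\item For $|t|<K/2$ and $s=0$, we have $\partial_sG'=t^k$.
\item For $|t|<K/2$ and $s\ne0$, we have $G'=s\varrho^k\phi(t/\varrho)$, where $\varrho$ depends only on $s$. Since $(s\varrho^k)'>0$ and $\phi$ has simple zeros, there is no critical point.
\end{itemize}

Add to $f$ the function $\chi_2(\kappa^{-1/3}w')\,(G'-G)$, where $\chi_2$ is a cutoff equal to $1$ near $0$. It is supported in $|s|\le\kappa$, and its differential is $O(1)\,ds+O(\kappa^{2/3})$. By the claim, for small $\kappa$ all critical points with a line in its support are near the path. There, the derivative in $w$ is $dQ+O(\kappa^{2/3})$. So at a critical point both $w$ and $w'$ are $O(\kappa^{2/3})$, and $\chi_2=1$ nearby. In this region the function equals $c+G'+Q$.

Each group has thus been replaced by one critical point, which is tame with $\varpi=(t,s)$. The local extrema are still nondegenerate and have private lines.
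\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For large $n$, Theorem~\ref{levels} and Proposition~\ref{fusion} give a split function with polynomially many critical points, all tame. Proposition~\ref{transfer} turns it into the required norm. For each of the finitely many remaining $n\ge2$, a generic split function is Morse. The first two paragraphs of the proof of Proposition~\ref{transfer} then give norms with a fixed finite number of Auerbach bases, and we increase $c$ accordingly. The lower bound is \cite[Theorem 1]{WW}.
\end{proof}

\end{document}
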